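# Axiomatising Finitary and Infinitary Probabilistic Weak Bisimilarity of Finite-State Behaviours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex probabilistic weak bisimilarity has a finitary and an infinitary variant. In the presence of unguarded recursion only the latter has been axiomatised, and the former has been conjectured to be undecidable. We give finitely many axiom schemes and one rule, with no guardedness condition, that are sound and complete for finitary weak congruence on all finite-state expressions. One further equation yields the infinitary congruence. We also show that the finitary relations are decidable in polynomial time. Finally, we prove that the finitary congruence cannot be axiomatised by finitely many equation schemes and a unique-solution rule, however guardedness is defined.

## 1 Introduction

Weak bisimilarity compares processes after abstracting from their internal steps. For probabilistic processes, one has to decide how many internal steps may be hidden at once. The *finitary* semantics requires a bound, whereas the *infinitary* semantics only requires termination with probability one. For example, only the infinitary semantics identifies
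$$\mathrm{rec}\,X.\tau.(X\oplus_{1/2}a.0)\qquad\text{and}\qquad \tau.a.0. \tag{1}$$
We use convex weak transitions throughout, since the non-convex ones lead to relations that are not transitive [8].

Milner [11] axiomatised weak congruence of nonprobabilistic finite-state behaviours. His proof removes unguarded recursion and then uses the uniqueness of solutions of guarded equations. Deng, Palamidessi and Pang [6, 7] obtained finitary probabilistic axiomatisations for guarded expressions. They conjectured undecidability in the unguarded case, which would exclude a finite axiomatisation. Fischer and van Glabbeek [8] achieved completeness for all expressions by passing to the infinitary semantics and relaxing guardedness. Their unique-solution rule is unsound in the finitary semantics, as both processes in (1) solve $X=\tau.(X\oplus_{1/2}a.0)$.

We extend the completeness theorem of [8] to both semantics, in the same language.

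1. One axiom system is sound and complete for finitary weak congruence, with unrestricted recursion. Adding one equation makes it sound and complete for infinitary weak congruence (Theorems 9 and 15).
2. The finitary relations are decidable in polynomial time (Theorem 16). This refutes the conjecture for convex weak bisimilarity of probabilistic automata, the form in which [8] discusses it.
3. The finitary congruence has no axiomatisation in the format of [8, 11], for any notion of guardedness (Theorem 19). Hence a change of rule is necessary.

Our recursion laws are the Conway identities and the GA-implication of Bloom and Ésik [3, 4]. Their use for nonprobabilistic weak congruence is discussed in [10]. Iteration theories were applied to strong probabilistic bisimilarity in [1]. The decision procedure builds on the linear programming approach of Hermanns and Turrini [9] for the infinitary semantics. The negative result borrows the use of cycles of large prime length from Sewell [13]. His theorem concerns equations alone, whereas ours must also withstand a unique-solution rule.

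Section 2 collects definitions and Section 3 lists the axioms. Sections 4 and 5 treat soundness and completeness. Sections 6 and 7 contain the other two results, and Section 8 concludes. The two longest proofs are in the appendices.

## 2 Definitions

### 2.1 Process algebra

Let $\mathit{Act}$ contain $\tau$ and at least one visible action. The nondeterministic and probabilistic expressions of [8] are
$$E ::= 0\mid X\mid \alpha.P\mid \mathrm{rec}\,X.E\mid E+E,\qquad P ::= \partial E\mid P\oplus_pP\quad(0<p<1).$$
Here $\partial E$ denotes the Dirac distribution $\delta_E$, and $\oplus_p$ denotes convex combination. We often omit $\partial$ and write distributions in place of probabilistic expressions. Substitution avoids capture, and $\equiv$ is syntactic identity up to renaming of bound variables.

We treat free variables as visible labels. Transitions are generated by $\alpha.P\xrightarrow{\alpha}P$ and $X\xrightarrow{X}\delta_0$, with the usual rules for sums and for unfolding recursion. We say that $E$ *offers* $X$ if $E\xrightarrow{X}\delta_0$. Every expression has finitely many derivatives and transitions. We shall use two observations repeatedly.

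- The expression $K\{G/X\}$ has an *own* transition to $\mu\{G/X\}$ for every $K\xrightarrow{\alpha}\mu$ with $\alpha\ne X$. If $K$ offers $X$, it also *inherits* the transitions of $G$. It has no others.
- The transitions of $G\equiv\mathrm{rec}\,X.E$ are the own transitions of $E\{G/X\}$.

### 2.2 Weak transitions

A *scheduler* chooses randomly, depending on the history, between stopping and the available $\tau$-transitions. Runs are always understood to have positive probability.

**Definition 1.** We write $\mu\Rightarrow^\infty\nu$ if some scheduler started in $\mu$ stops almost surely, with outcome $\nu$. We write $\mu\Rightarrow^f\nu$ if, in addition, its runs have bounded length.

These are the convergent infinitary and the convex finitary transitions of [8]. Statements without a superscript apply to both. We lift $\xrightarrow{\alpha}$ to distributions by convex combination, obtaining *combined* transitions. The relation $\overset{\alpha}{\Rightarrow}$ is ${\Rightarrow}{\xrightarrow{\alpha}}{\Rightarrow}$. The relation $\overset{\hat\alpha}{\Rightarrow}$ is $\Rightarrow$ for $\alpha=\tau$ and $\overset{\alpha}{\Rightarrow}$ otherwise.

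In a finite automaton, write each $\tau$-transition $t$ as $s_t\xrightarrow{\tau}\mu_t$. A *flow* from $\mu$ to $\nu$ is a vector $x\ge0$ with
$$\nu=\mu+\sum_t x_t(\mu_t-\delta_{s_t}).$$
Its *attractor* $A(x)$ is the least set that includes $\operatorname{supp}\nu$ and contains $s_t$ whenever $x_t>0$ and $\operatorname{supp}\mu_t\subseteq A(x)$. The flow is *well-founded* if $s_t\in A(x)$ whenever $x_t>0$.

We need two facts about convex sets in finite dimension [12, Theorems 6.3 and 6.6]. Linear maps send relative interiors onto relative interiors. A dense convex subset of a convex set $Q$ contains the relative interior of $Q$.

**Proposition 2.** *In a finite automaton:*

(a) *$\mu\Rightarrow^\infty\nu$ holds using only transitions in a set $U$ iff there is a flow from $\mu$ to $\nu$ supported in $U$. In particular, $\{\nu\mid\mu\Rightarrow^\infty\nu\}$ is a polytope.*

(b) *$\mu\Rightarrow^f\nu$ iff there is a well-founded flow from $\mu$ to $\nu$.*

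*Proof.* Part (a) is standard; compare [9]. The distribution reached after at most $n$ steps lies in $\mu+\operatorname{cone}\{\mu_t-\delta_{s_t}\mid t\in U\}$. This set is closed, so it contains $\nu$.

Conversely, given a flow $x$, put
$$y(s)=\nu(s)+\sum_{t:\,s_t=s}x_t=\mu(s)+\sum_t x_t\mu_t(s).$$
In state $s$, take $t$ with probability $x_t/y(s)$ and stop with probability $\nu(s)/y(s)$. By induction on $n$, the expected number of visits to $s$ in the first $n$ steps is at most $y(s)$. So the scheduler stops almost surely. Its outcome is at most $\nu$, and hence equals $\nu$.

For (b), take a bounded scheduler and let $x_t$ be the expected number of uses of $t$. This is a flow. For a visited state $s$, let $\ell(s)$ be the latest time at which it can be visited. At that time the scheduler can stop, or can use a transition all of whose targets have larger $\ell$. Downward induction on $\ell$ puts every visited state in $A(x)$.

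Conversely, let $x$ be well-founded, with $U=\operatorname{supp}x$ and $Z=\operatorname{supp}\nu$. Consider all pairs $(x',\nu')$ such that $\nu'$ is a distribution on $Z$ and $x'$ is a flow from $\mu$ to $\nu'$ supported in $U$. They form a polyhedron. The pair $(x,\nu)$ is in its relative interior, since its coordinates in $U$ and $Z$ are positive. Thus $\nu$ is in the relative interior of the projection $Q$ onto the second component.

For $\nu'\in Q$, the scheduler from (a) stays in $A(x)$. Interrupt it after $n$ steps and follow the transitions witnessing membership of $A(x)$ until $Z$ is reached. This gives a bounded scheduler whose outcome lies in $Q$ and tends to $\nu'$ as $n\to\infty$. So the finitary outcomes in $Q$ form a dense convex subset, which must contain $\nu$. ∎

**Proposition 3** ([5]). *In a finite automaton, if $s\Rightarrow^\infty\nu$, then $\nu$ is a finite convex combination of outcomes of deterministic memoryless schedulers that stop almost surely from $s$.*

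### 2.3 Weak bisimilarity and weak congruence

For a relation $\mathcal R$ on states, $\mu\mathrel{\mathcal R}\nu$ means that some coupling of $\mu$ and $\nu$ is supported in $\mathcal R$.

**Definition 4.** A relation $\mathcal R$ is a *weak bisimulation* if $E\mathrel{\mathcal R}F$ and $E\xrightarrow{\alpha}\mu$ imply $F\overset{\hat\alpha}{\Rightarrow}\nu$ with $\mu\mathrel{\mathcal R}\nu$, and symmetrically. *Weak bisimilarity* $\approx$ is the largest weak bisimulation. *Weak congruence* $E\simeq F$ is given by the *root condition*: $E\xrightarrow{\alpha}\mu$ implies $F\overset{\alpha}{\Rightarrow}\nu$ with $\mu\approx\nu$, and symmetrically.

Lemma 7 shows that on open expressions this agrees with the definition by closed substitutions used in [8].

**Proposition 5.** *Both relations are equivalences. If $\mu\approx\nu$ and $\mu\overset{\hat\alpha}{\Rightarrow}\mu'$, then $\nu\overset{\hat\alpha}{\Rightarrow}\nu'\approx\mu'$ for some $\nu'$. If $E\simeq F$ and $E\overset{\alpha}{\Rightarrow}\mu$, then $F\overset{\alpha}{\Rightarrow}\nu\approx\mu$ for some $\nu$.*

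The infinitary transfer properties are proved in [8, Section 2.4]. The finitary ones follow by induction on the step bound. They imply transitivity.

## 3 Axiomatisation

The system $\mathcal A^f$ consists of the rules of equivalence and congruence together with the following laws. Index sets are finite and nonempty, and $E\sqsupseteq F$ abbreviates $E+F=E$.

| Name | Law |
|---|---|
| N1 | $E+F=F+E$ |
| N2 | $E+(F+G)=(E+F)+G$ |
| N3 | $E+E=E$ |
| N4 | $E+0=E$ |
| P1 | $P\oplus_pQ=Q\oplus_{1-p}P$ |
| P2 | $P\oplus_p(Q\oplus_{q/(1-p)}R)=(P\oplus_{p/(p+q)}Q)\oplus_{p+q}R$ |
| P3 | $P\oplus_pP=P$ |
| T1 | $\alpha.(\partial(\tau.E)\oplus_pP)=\alpha.(\partial E\oplus_pP)$ |
| T2 | $\tau.\bigoplus_ip_i(E_i+F)\sqsupseteq F$ |
| T3 | $\tau.\bigoplus_ip_i(E_i+\alpha.P_i)\sqsupseteq\alpha.\bigoplus_ip_iP_i$ |
| T4 | $\alpha.\bigoplus_ip_i(E_i+\tau.P_i)\sqsupseteq\alpha.\bigoplus_ip_iP_i$ |
| C | $\alpha.P+\alpha.Q\sqsupseteq\alpha.(P\oplus_pQ)$ |
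| R4 | $\mathrm{rec}\,X.(X+E)=\mathrm{rec}\,X.E$ |
| R5 | $\mathrm{rec}\,X.(\tau.X+E)=\mathrm{rec}\,X.\tau.E$ |
| I1 | $\mathrm{rec}\,X.(E\{F/X\})=E\{\mathrm{rec}\,X.(F\{E/X\})/X\}$ |
| I2 | $\mathrm{rec}\,X.\mathrm{rec}\,Y.E=\mathrm{rec}\,X.(E\{X/Y\})$ |
| GA | if $\mathrm{rec}\,X.(E\{X/Y\})=\mathrm{rec}\,X.(F\{X/Y\})$, then $\mathrm{rec}\,X.(E\{\mathrm{rec}\,Y.F/Y\})=\mathrm{rec}\,X.(E\{X/Y\})$ |

The system $\mathcal A^\infty$ has one further axiom:
$$\mathrm{rec}\,X.(\tau.(X\oplus_pP)+F)=\mathrm{rec}\,X.(\tau.(X\oplus_pP)+\tau.P+F).\tag{R3}$$

The laws from N1 to R5 are taken from [8], which draws on [2, 7, 11, 14]. Our R3 is a special case of the axiom of that name in [8]. The rule R2 and the axiom R6 of [8] are absent.

I1 and I2 are the Conway identities. With $F\equiv X$, I1 gives the unfolding law
$$\mathrm{rec}\,X.E=E\{\mathrm{rec}\,X.E/X\}.\tag{R1}$$
The rule GA says that two recursive definitions of the same behaviour may call each other instead of themselves. Derivability in either system is closed under substitution.

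## 4 Soundness

An equation between nondeterministic expressions is *valid* if its sides are related by $\simeq$. For probabilistic expressions we use $\approx$ on distributions.

**Lemma 6.** *Let $G\simeq H$. Then $K\approx L$ implies $K\{G/X\}\approx L\{H/X\}$, and likewise for $\simeq$. Moreover, all operators preserve validity.*

*Proof.* For arbitrary $G$ and $H$, put
$$\mathcal R={\approx}\cup\{(K\{G/X\},L\{H/X\})\mid K\approx L\}.$$
Suppose that every $G\xrightarrow{\alpha}\mu$ is matched by some $H\overset{\alpha}{\Rightarrow}\nu$ with $\mu\mathrel{\mathcal R}\nu$, and symmetrically. Then $\mathcal R$ is a weak bisimulation. Indeed, an own transition of $K\{G/X\}$ is matched by substituting into the matching transition of $L$. For an inherited transition, $K$ offers $X$. So $L$ can move silently to states offering $X$, from which we continue with the matching transition of $H$. If $K\simeq L$, these matches satisfy the root condition.

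The supposition holds when $G\simeq H$, which proves the first claim. It also holds for $G\equiv\mathrm{rec}\,X.E$ and $H\equiv\mathrm{rec}\,X.F$ with $E\simeq F$, because their transitions are own transitions of $E\{G/X\}$ and $F\{H/X\}$. Hence recursion preserves $\simeq$. The other operators are immediate. ∎

**Lemma 7.** *$E\simeq F$ iff $E\theta\simeq F\theta$ for all closed substitutions $\theta$. The same holds for $\approx$.*

*Proof.* One direction is Lemma 6. For the other, let $X_1,\dots,X_m$ be the free variables, let $n$ count the derivatives of $E$ and $F$, and put $N=n+2$. Choose a visible action $a$ and set $B_j\equiv a^{jN}.0$ and $X_j\theta\equiv a.B_j$.

The supremum of the number of visible actions on a path is invariant under $\approx$. For a derivative $K$, its value at $K\theta$ is infinite, or at most $n$, or in some interval $[jN+1,jN+1+n]$. So $B_j$ is bisimilar to no $K\theta$ and to no other $B_l$.

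Consequently, own transitions can only be matched using own transitions. An inherited transition to $B_j$ can only be matched by moving silently to states offering $X_j$. Thus the pairs of derivatives with $K\theta\approx L\theta$ form a weak bisimulation, and the root condition carries over. ∎

**Lemma 8** (Soundness of GA). *GA preserves validity in both semantics.*

*Proof.* See Appendix A. ∎

**Theorem 9** (Soundness). *If $\mathcal A^f\vdash E=F$, then $E\simeq^fF$. If $\mathcal A^\infty\vdash E=F$, then $E\simeq^\infty F$.*

*Proof.* By Lemmas 6 and 8, only the equations remain. The N and P laws preserve transitions and distributions. T1 follows from $\tau.E\approx E$. The transitions added by T2–T4 and C are already present as weak transitions of length at most two. The two sides of I1, and those of I2, have the same infinite unfolding and are therefore strongly bisimilar.

For R3–R5, call the two sides $G$ and $H$, and relate $K\{G/X\}$ to $K\{H/X\}$ for all $K$. For R4 this is a strong bisimulation. For R3, the additional transition of $H$ is matched by repeating the first summand of $G$ until $P$ is chosen, which happens almost surely.

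For R5, also relate $G$ to $E\{H/X\}$. The $\tau$-loop of $G$ and the transition $H\xrightarrow{\tau}E\{H/X\}$ match each other. The other transitions of $G$ are matched by $E\{H/X\}$ directly, and by $H$ after its $\tau$-step. For the additional pair, own transitions of $E$ match each other, and the remaining $\tau$-transitions are matched by idling. ∎

## 5 Completeness

We convert expressions into equation systems, add finitely many transitions, and identify equivalent variables. Since solutions need not be unique, we track one designated solution throughout. In this section, $=$ between expressions denotes provable equality.

### 5.1 Equation systems

An *equation system* $\mathcal S$ has finitely many *formal variables* $X$, each with a right-hand side $S_X$. We define its *solution* $\langle X\rangle_{\mathcal S}$ by elimination. Choose a formal variable $Y$, substitute $\mathrm{rec}\,Y.S_Y$ for $Y$ in the other equations, and solve those. Substituting their solutions into $\mathrm{rec}\,Y.S_Y$ gives $\langle Y\rangle_{\mathcal S}$. This construction commutes with substitution for non-formal variables.

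The next two lemmas belong to iteration theory [3, 4]. We include their proofs.

**Lemma 10.** *Up to provable equality:*

(a) *Solutions do not depend on the elimination order.*

(b) *Solutions satisfy their equations.*

(c) *If $\mathrm{rec}\,X.S_X=\mathrm{rec}\,X.T$, then replacing $S_X$ by $T$ preserves solutions.*

(d) *Replacing an occurrence of a formal variable $Y\ne X$ in $S_X$ by $S_Y$ preserves solutions.*

*Proof.* For (a), it suffices to exchange two consecutive eliminations, treating the other variables as parameters. Write the two equations as $X=e(X,Y)$ and $Y=f(X,Y)$. Put $g(Y)\equiv\mathrm{rec}\,X.e(X,Y)$ and $h(X)\equiv\mathrm{rec}\,Y.f(X,Y)$.

Eliminating $Y$ first gives $x=\mathrm{rec}\,X.e(X,h(X))$ and $y=h(x)$. By I2, $x=\mathrm{rec}\,X.g(h(X))$. Symmetrically, the other order gives $y'=\mathrm{rec}\,Y.h(g(Y))$ and $x'=g(y')$. By I1, $x=g(y')=x'$ and $y'=h(x)=y$.

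For (b), eliminate the variable in question first and apply R1. For (c), eliminate $X$ first. For (d), eliminate $Y$ first and apply R1. ∎

**Lemma 11** (Identifying variables). *Let $\rho$ map the formal variables of $\mathcal S$ onto those of $\mathcal T$, with $S_X\rho=T_{\rho(X)}$ for all $X$. Then $\langle X\rangle_{\mathcal S}=\langle\rho(X)\rangle_{\mathcal T}$.*

*Proof.* We first prove the following for a system in $X_1,\dots,X_n$:

> If $\mathrm{rec}\,X.(S_{X_i}\{X/X_1,\dots,X/X_n\})=G$ for all $i$, then $\langle X_i\rangle=G$ for all $i$.

The case $n=1$ is trivial. For $n>1$, eliminate $X_n$. The remaining equations satisfy the same hypothesis by GA. Here $Y$ is $X_n$, while $E$ and $F$ are $S_{X_i}$ and $S_{X_n}$ with $X_1,\dots,X_{n-1}$ renamed to $X$. Induction gives the claim for $i<n$, and another elimination order gives it for $i=n$.

Now use induction on the size of $\mathcal T$. Pick a formal variable $Y$ of $\mathcal T$, and eliminate the variables $\rho^{-1}(Y)$ of $\mathcal S$, treating the others as parameters. Once $\rho$ is applied to these parameters, the claim shows that each resulting expression equals $\mathrm{rec}\,Y.T_Y$. So the remaining equations of $\mathcal S$ and those of $\mathcal T$ after eliminating $Y$ again satisfy the hypothesis. Apply induction and substitute back. ∎

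### 5.2 Equational characterisation

A system is *standard* if each right-hand side is a sum of non-formal variables and of terms $\alpha.\mu$, with $\mu$ a distribution over formal variables. It is *looped* if, moreover, $S_Y$ has the summand $\tau.Y$ for every formal variable $Y$ occurring in a right-hand side. A *root* is a formal variable occurring in no right-hand side.

A standard system describes an automaton whose states are $0$ and the formal variables. The state $X$ is strongly bisimilar to $\langle X\rangle$. This follows from Lemma 10(b), whose proof uses only laws that preserve infinite unfoldings.

**Lemma 12.** *For every $E$ there is a looped standard system with a root $X$ such that $\langle X\rangle=E$.*

*Proof.* Rename bound variables apart. Give each occurrence of a nondeterministic subexpression a formal variable, using $Y$ itself for $\mathrm{rec}\,Y.F$. The right-hand side of this $Y$ is the variable of $F$. For any other subexpression, it is that subexpression with its immediate nondeterministic subexpressions replaced by their variables. Elimination from the leaves upwards reconstructs $E$, up to vacuous recursions, which R1 removes.

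Formal variables may still occur as summands. Treat each formal variable $Y$ in turn. First remove the summand $Y$ from $S_Y$ by R4 and Lemma 10(c). Then replace every other summand $Y$ by $S_Y$, using Lemma 10(d). Later rounds do not reintroduce $Y$ as a summand, so the system becomes standard. Add a fresh root with the same right-hand side as the variable of $E$.

Finally, for every other formal variable $Y$, the laws R5, I1 and T1 give
$$\mathrm{rec}\,Y.(\tau.Y+S_Y)=\mathrm{rec}\,Y.\tau.S_Y=\tau.\mathrm{rec}\,Y.(S_Y\{\tau.Y/Y\})=\tau.\mathrm{rec}\,Y.S_Y.$$
When $Y$ is eliminated first, T1 removes this leading $\tau$ from all other equations. (For Dirac distributions, use P3 before T1.) Hence adding the loop at $Y$ preserves the solutions at all other variables, including the root. ∎

### 5.3 Saturation

*Adding a transition* $X\xrightarrow{\alpha}\nu$ means adding the summand $\alpha.\nu$ to $S_X$, or the summand $\alpha$ if $\alpha$ is a variable. The addition is *elementary* in the following cases:

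1. There already is a combined transition $\delta_X\xrightarrow{\alpha}\nu$.
2. We have $X\xrightarrow{\alpha}\mu\xrightarrow{\tau}\nu$ or $X\xrightarrow{\tau}\mu\xrightarrow{\alpha}\nu$, where the second transition may be combined.
3. In $\mathcal A^\infty$ only: $\alpha=\tau$ and $X\xrightarrow{\tau}p\delta_X+(1-p)\nu$ with $0<p<1$.

**Lemma 13.** *Elementary additions to a standard system preserve its solutions.*

*Proof.* Cases 1 and 3 follow from Lemma 10(c), using C and R3 respectively.

In case 2, let $D(\vec X)$ be the new summand. Replace every formal variable $Y$ in $S_X$ by $S_Y$, possibly with extra summands. The result absorbs $D(\vec X)$ by T2, T3 or T4, after P1–P3 have split $\mu$ according to the combined transition.

To use this even when $X$ occurs in $S_X$, form the doubled system
$$Y=S_Y(\vec X'),\qquad Y'=S_Y(\vec X)\qquad\text{for all formal }Y.$$
By Lemma 11, both $Y$ and $Y'$ have solution $\langle Y\rangle_{\mathcal S}$. In the equation for $X$, expand the primed variables by Lemma 10(d), add $D(\vec X)$, and undo the expansion. In the same way, add $D(\vec X')$ to the equation for $X'$. Finally, identify the two copies by Lemma 11. ∎

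**Lemma 14** (Saturation). *If $X\overset{\alpha}{\Rightarrow}\nu$ in a looped standard system, then adding $X\xrightarrow{\alpha}\nu$ preserves its solutions.*

*Proof.* It suffices to produce this transition by finitely many elementary additions. Those additions remain elementary if the desired transition is present from the start. So the systems with and without it can be extended to the same system, preserving their solutions.

Consider first a finitary weak transition, and condition on its first step. Every formal variable reached afterwards has a loop, so waiting can be replaced by looping. The remainder is therefore a finite sequence of combined transitions. Case 2 merges these into the first step one at a time. Case 1 then recombines the choices of first step.

For the infinitary semantics, consider a deterministic memoryless scheduler that stops almost surely from a non-root variable $Y$, with outcome $\eta$. We show how to add $Y\xrightarrow{\tau}\eta$. Let $V$ be the set of visited states at which the scheduler does not stop. If $Y\notin V$, the loop suffices. Otherwise, process the states of $V$ one at a time, maintaining this invariant:

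> Each $Z\in V$ has a $\tau$-transition to $\eta_Z$, the distribution of the first unprocessed state reached from $Z$ after at least one step.

When $Z$ is processed, $\eta_Z(Z)<1$, since the scheduler stops almost surely. Case 3 conditions $\eta_Z$ on avoiding $Z$. Case 2 substitutes the result for $Z$ in every other $\eta_{Z'}$, with the remaining states taking their loops. This restores the invariant, and at the end $\eta_Y=\eta$.

Do this for the finitely many choices of $Y$ and scheduler. By Proposition 3, each original transition $\Rightarrow^\infty$ between distributions over non-root variables is now a combined $\tau$-transition. The given weak transition has therefore become finitary. ∎

### 5.4 Assembling all parts

**Theorem 15** (Completeness). *For all expressions $E$ and $F$, open or closed, $E\simeq^fF$ implies $\mathcal A^f\vdash E=F$, and $E\simeq^\infty F$ implies $\mathcal A^\infty\vdash E=F$.*

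*Proof.* Take the disjoint union of the systems from Lemma 12, with roots $X_E$ and $X_F$. By soundness, $X_E\simeq X_F$ in its automaton. Partition the formal variables by putting the two roots in one block and grouping the others by $\approx$.

Let $X$ and $Y$ be in the same block, and let $X\xrightarrow{\alpha}\mu$. Then $Y\overset{\alpha}{\Rightarrow}\nu$ for some $\nu$ giving each block the same mass as $\mu$. For roots this is the root condition. For other variables, the loop turns $\Rightarrow$ into $\overset{\tau}{\Rightarrow}$. Using Lemma 14, add one such transition for each original transition and each $Y$ in the block of its source.

Let $\rho$ map each variable to a fresh variable for its block. Up to the N and P laws, $S_Y\rho$ is now the sum of the $\rho$-images of all original summands in the block of $Y$. It thus depends only on that block. Lemma 11 gives $E=\langle X_E\rangle=\langle X_F\rangle=F$. ∎

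## 6 Decidability

**Theorem 16.** *For finite automata or expressions with rational probabilities written in binary, $\approx^f$ and $\simeq^f$ are decidable in polynomial time.*

*Proof.* An expression yields an automaton of polynomial size whose states are occurrences of subexpressions. So we consider automata.

We first decide $\mu\Rightarrow^f\nu$ for given $\mu$ and $\nu$. Start with the set $U$ of all $\tau$-transitions and repeat the following steps.

1. If no flow from $\mu$ to $\nu$ is supported in $U$, reject.
2. Otherwise, find such a flow $x$ of largest support. To do so, solve one linear program per transition to see whether its coordinate can be positive, and average the flows found.
3. If $x$ is well-founded, accept. Otherwise, delete from $U$ all transitions with source outside $A(x)$.

Every well-founded flow $x'$ remains supported in $U$, because $\operatorname{supp}x'\subseteq\operatorname{supp}x$ implies $A(x')\subseteq A(x)$. Each unsuccessful round shrinks $U$. The procedure is therefore polynomial, and it is correct by Proposition 2(b).

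Next, given an equivalence $\mathcal R$, we can decide the query whether $s\overset{\hat\alpha}{\Rightarrow}\nu$ for some $\nu\mathrel{\mathcal R}\mu$. Take two copies of the states and their $\tau$-transitions, and turn the $\alpha$-transitions into silent transitions from the first copy to the second. For $\alpha=\tau$, take just one copy. Give each state of the last copy a silent transition to a sink representing its class. The query asks whether $s$ reaches the distribution on sinks induced by $\mu$.

Start with the universal equivalence. Repeatedly separate states that answer a query $(\alpha,\mu)$ differently, where $(\alpha,\mu)$ ranges over the labels and targets of transitions. By Proposition 5, bisimilar states are never separated. A stable partition is a weak bisimulation, since every state can match its own transitions. This computes $\approx^f$, and one more round of queries checks the root condition. For $\alpha=\tau$ that round uses two copies. ∎

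## 7 Unique solution of equations

We now ask whether a unique-solution rule could replace GA. In this section and Appendix B, $\mathit{Act}$ is infinite.

An *equation scheme* may contain metavariables $M(E_1,\dots,E_r)$ of either sort, with $r\ge0$ nondeterministic arguments. An instance replaces each $M$ by an expression with $r$ parameters, avoiding capture. For example, R1 is the scheme $\mathrm{rec}\,X.M(X)=M(\mathrm{rec}\,X.M(X))$. A scheme has *rank at most $k$* if, on each side, prefixes are nested at most $k$ deep and each metavariable of positive arity occurs at most $k$ times.

**Definition 17.** A *Milner-style system* consists of the rules of equivalence, congruence and substitution, a set of schemes of bounded rank, and the rule
$$\text{if }F=E\{F/X\}\text{ and }(E,X)\in\mathcal G,\text{ then }F=\mathrm{rec}\,X.E,\tag{U}$$
where $\mathcal G$ is an arbitrary set of pairs. It is *sound* if all instances of its schemes are valid and U preserves validity.

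Every finite set of schemes has bounded rank. All equations of [8] have rank at most two, whatever their probabilities and index sets. So [8] provides a sound and complete Milner-style system for $\simeq^\infty$.

Call $X$ *probabilistically guarded* in $E$ if there is no $E\Rightarrow^\infty\pi$ such that all states in $\operatorname{supp}\pi$ offer $X$. This is the semantic characterisation in [8, Appendix A].

**Lemma 18.** *If U preserves $\simeq^f$ and $(E,X)\in\mathcal G$, then $X$ is probabilistically guarded in $E$.*

*Proof.* Suppose not. Let $W$ be a fresh variable, and let $\nu$ be uniform on $W$ and all derivatives of $E$, including $E$. Put $H\equiv\mathrm{rec}\,X.(E+\tau.\nu)$.

The expression $E\{H/X\}$ can almost surely reach states inheriting the transition $H\xrightarrow{\tau}\nu\{H/X\}$, and then take it. Every transition used has its source in $\operatorname{supp}\nu\{H/X\}$. Apply Proposition 2(a) after the first step. The resulting flow is well-founded, so $E\{H/X\}\overset{\tau}{\Rightarrow}\nu\{H/X\}$ holds finitarily.

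All other transitions of $H$ and $E\{H/X\}$ coincide, so $H\simeq^fE\{H/X\}$. But $H\not\simeq^f\mathrm{rec}\,X.E$, as only $H$ can reach $W$. ∎

Fix distinct visible actions $a_0,a_1,a_2$. For $n\ge1$, let $C_n\equiv D_0$, where $D_{3n}\equiv X_0$ and
$$D_j\equiv\mathrm{rec}\,X_j.\big(a_{j\bmod3}.0+\tau.(X_j\oplus_{1/2}D_{j+1})\big)\qquad(0\le j<3n).$$
These closed expressions are all strongly bisimilar: relate positions that agree modulo three.

**Theorem 19.** *No sound Milner-style system is complete for $\simeq^f$, even on closed expressions. If its schemes have rank at most $k\ge1$, it cannot derive $C_1=C_p$ for any prime $p>k$.*

*Proof.* See Appendix B. ∎

## 8 Conclusion and further work

Both convex variants of probabilistic weak congruence are now axiomatised on all finite-state behaviours, and R3 accounts for their entire difference. Only the infinitary variant admits a Milner-style axiomatisation. The obstacle in the finitary case lies in the unique-solution rule, since the relation itself is decidable in polynomial time.

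We have not treated the more general prefix operator of [6]. Divergence-sensitive semantics would also need a different argument, because our completeness proof introduces silent loops.

## Appendix A: Soundness of GA

Write $X_1,X_2,E_1,E_2$ for $X,Y,E,F$, and put
$$G_i\equiv\mathrm{rec}\,X.(E_i\{X/Y\}),\qquad H_1\equiv\mathrm{rec}\,X.(E\{\mathrm{rec}\,Y.F/Y\}),\qquad H_2\equiv\mathrm{rec}\,Y.(F\{H_1/X\}).$$
We assume $G_1\simeq G_2$, write $G$ for $G_1$, and must prove $H_1\simeq G$.

Let $K$ range over the derivatives of $E_1$, $E_2$ and $X_1$. Write $K[G_i]$ for the substitution of $G_i$ for both variables, and $K[H]$ for $K\{H_1/X_1,H_2/X_2\}$. Then $H_j$ has the transitions of $E_j[H]$. The *class* of $K$ is the $\approx$-class of $K[G]$, which by Lemma 6 also contains $K[G_2]$. We write $\bar\mu$ for the distribution on classes induced by $\mu$.

The main step is the following claim.

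> (†) If $K[G]\overset{\alpha}{\Rightarrow}\mu[G]$, then $K[H]\overset{\alpha}{\Rightarrow}\nu[H]$ for some $\nu$ with $\bar\nu=\bar\mu$. The same holds for $\Rightarrow$.

It suffices to prove this special case, for $j=1,2$:

> (‡) If $G\overset{\alpha}{\Rightarrow}\mu[G]$, then $H_j\overset{\alpha}{\Rightarrow}\nu[H]$ for some $\nu$ with $\bar\nu=\bar\mu$.

Indeed, copy a scheduler of $K[G]$ until it first takes an inherited transition. Conditioned on that history and choice, the remainder is a weak $\alpha$- or $\tau$-transition of $G$, which (‡) replaces. We prove (‡) first for $\tau$ and then for visible labels. In the second case we may therefore use (†) for $\Rightarrow$.

**Passes.** Fix $\alpha$. A *pass through $E_i$* is a scheduler on the open expression $E_i$, bounded or almost surely terminating according to the semantics. Each run either *leaves* through an offered variable $X_j$, or *finishes* as follows.

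- For $\alpha=\tau$, it stops after at least one step. Its result is the class reached.
- For $\alpha\ne\tau$, it takes an $\alpha$-transition to some $\mu$ and continues with $\mu[G]\Rightarrow\nu[G]$. Its result is $\bar\nu$. Exactly the same results are available from $\mu[G_2]$, by Proposition 5. They are also available from $\mu[H]$, by (†).

The *yield* of a pass is the subdistribution of results of its finishing runs. The yields form a convex set $\Pi_i$. Let $\Gamma_i$ be the cone of their nonnegative multiples.

Passes can be concatenated. In $G_i$, a leaving run continues with another pass through $E_i$. In $H_1$ or $H_2$, a run leaving through $X_j$ continues with a pass through $E_j$. This is legitimate because the current state inherits the required transitions and no pass finishes without a step.

Let $W$ be the convex set of all $\bar\mu$ with $G_i\overset{\alpha}{\Rightarrow}\mu[G_i]$. By Proposition 5, it does not depend on $i$. Given $w\in W$, cut a weak transition of $G_i$ producing $w$ into passes, starting a new pass at each inherited transition. For visible $\alpha$, make no cuts after the $\alpha$-step. Averaging over histories gives
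$$w=\sum_nm_n\pi_n,\qquad\pi_n\in\Pi_i,\tag{2}$$
where $m_n$ is the probability that the $n$-th pass begins. We must produce $w$ from $H_j$.

**The infinitary case.** Passes are schedulers in a finite automaton with sinks for the results and for leaving, and with a separate initial state to enforce a step before finishing. By Proposition 2(a), $\Pi_i$ is a polytope. Hence $\Gamma_i$ is closed, and (2) gives $w\in\Gamma_i$. So each $E_i$ has a pass of yield $\lambda_iw$ with $\lambda_i>0$. Concatenating these two passes from $H_j$ finishes almost surely, with result $w$.

**The finitary case.** For each $i$, we claim that
$$W=\{u+\varepsilon b\mid u\in\Gamma_i,\ b\in\Pi_i,\ |b|=1,\ \varepsilon>0,\ |u|+\varepsilon=1\},\tag{3}$$
where $|\cdot|$ denotes total mass.

The sum (2) is finite and its last pass never leaves, which gives one inclusion. For the other, the case $u=0$ is immediate, so let $u$ be a positive multiple of $\pi\in\Pi_i$. Run a pass of yield $\pi$ up to $n$ times, followed by one of yield $b$. This produces
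$$(1-\varepsilon_n)\frac{u}{|u|}+\varepsilon_nb,\qquad\varepsilon_n=(1-|\pi|)^n.$$
For large $n$ we have $\varepsilon_n\le\varepsilon$, and a convex combination with $b$ gives $u+\varepsilon b$. This proves (3). In particular, $W\subseteq\Gamma_1\cap\Gamma_2$.

Now write $w=u_i+\varepsilon_ib_i$ as in (3), for $i=1,2$. For small $\eta>0$, (3) shows that $v_i=w+\eta(w-b_i)$ belongs to $W$. Put
$$Q=\operatorname{conv}\{b_1,b_2,v_1,v_2\}\subseteq W.$$
The point $w$ is a strictly positive convex combination of these four points, so it is in the relative interior of $Q$.

Every $v\in Q$ lies in both cones. Hence each $E_i$ has a pass of yield $\lambda_iv$ with $\lambda_i>0$. Starting from $H_j$, concatenate up to $n$ such passes and then finish with $b_1$ or $b_2$, as appropriate. This is a finitary weak transition. Its result lies in $Q$ and tends to $v$ as $n\to\infty$. The results attainable from $H_j$ thus include a dense convex subset of $Q$, and hence include $w$. This proves (‡) and (†).

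**The bisimulation.** Let $\mathcal R=\{(K[H],T)\mid K[G]\approx T\}$. A transition of $T$ is matched first by $K[G]$ and then, using (†), by $K[H]$.

Conversely, a transition of $K[H]$ arises from a finite, possibly empty, chain in which $K$ offers $X_{j_1}$, $E_{j_1}$ offers $X_{j_2}$, and so on. The last expression has an own $\alpha$-transition to some $\mu$. By R1 and Lemma 6, $G\simeq G_j\simeq E_j[G]$ for both $j$. Induction on the chain, using Proposition 5, gives $K[G]\overset{\alpha}{\Rightarrow}\nu\approx\mu[G]$ for some $\nu$. This transfers to $T$.

Thus $\mathcal R$ is a weak bisimulation. For $K\equiv X_1$ and $T\equiv G$, both matches satisfy the root condition. Hence $H_1\simeq G$. ∎

## Appendix B: Incompleteness of unique-solution rules

Fix a Milner-style system that is sound for $\simeq^f$, with schemes of rank at most $k\ge1$, and fix a prime $p>k$. Relations without superscripts are finitary in this appendix.

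We shall mark certain recurrent parts of expressions and show that provably equal expressions remain *infinitarily* congruent after marking. The marking will distinguish $C_1$ from $C_p$.

### B.1 Colours and traps

Let $c_i$ be the $\approx$-class of the state of $C_1$ that has an $a_i$-transition, with indices taken modulo three. Members of $c_i$ have *colour* $i$.

A bounded scheduler in $C_1$ stops with positive probability in every state it visits. To see this, consider the latest possible visit: taking the only $\tau$-transition would allow a later one. In particular, state $i$ has a weak $a_j$-transition only for $j=i$, so the three classes are distinct.

A transition is *thin* if it is labelled $\tau$ and its target is concentrated on at most two of these classes. A *thin step* consists of a thin transition and a state in the support of its target. Its *weight* is $1$ if the target meets $c_0$ and the chosen state lies in $c_1$. Otherwise its weight is $0$. A *thin walk* is a sequence of consecutive thin steps, and its weight is the sum of their weights.

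**Lemma 20.** *Let $K\in c_i$ and $K\Rightarrow\nu$, where $\nu$ meets at most two of the classes. Then $\nu$ meets $c_i$ and is concentrated on $c_i\cup c_{i+1}$, so it determines $i$. Every run is a thin walk. Its weight is $1$ if $i=0$ and it ends in $c_1$, and is $0$ otherwise.*

*Proof.* By Proposition 5 and the observation about $C_1$, every finitary outcome from $c_i$ has three properties. It is concentrated on the three classes, it meets $c_i$, and it meets $c_{i+1}$ whenever it meets $c_{i+2}$.

Apply this to initial parts and remainders of the scheduler. Every visited state is coloured, and its class is met by $\nu$. So only $c_i$ and $c_{i+1}$ are visited. No step goes from $c_{i+1}$ to $c_i$, since its transition would also meet $c_{i+2}$. Finally, a thin step from a coloured state has weight $1$ exactly when it goes from $c_0$ to $c_1$. ∎

The *graph* of an expression $T$ is its syntax tree with a back edge from each bound variable occurrence to its binder. We regard it as an automaton. Its states are the $\partial$-nodes, $0$, and the root if $T$ is nondeterministic. The transitions of a state are given by the prefixes and free variables reachable without crossing a prefix. Each state stands for its subexpression with the enclosing recursions substituted in, and is strongly bisimilar to that expression.

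Fix a substitution $\theta$. Colours, thinness and weights in the graph are evaluated after applying $\theta$. A variable $Z$ is *live* if $Z\theta$ has a thin transition. A closed thin walk is *bad* if its weight is not divisible by $p$. A *trap* is a set of states that

- is strongly connected by thin steps and closed under them,
- contains a bad closed walk, and
- has no member offering a live variable.

Let $\sharp$ be a fresh variable. We obtain $T^\theta$ from $T$ by changing $\partial K$ to $\partial(K+\sharp)$ at every node in a trap. The substitution only determines the marks and is not applied to $T$.

Marking commutes with $+$, prefixing, $\partial$ and $\oplus$, as these create no cycles. Moreover,
$$(E\{F/X\})^\theta\equiv E^{\theta[X\mapsto F\theta]}\{F^\theta/X\}.\tag{4}$$
Indeed, each cycle lies within $E$ or within a copy of $F$. A state offering $X$ acquires a thin step into $F$, or a live variable of $F$, exactly when $F\theta$ has a thin transition.

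The marking is also unchanged if the values of $\theta$ are replaced by congruent ones. Colours are preserved by Lemma 6. If a coloured state offers a live variable $Z$, the new value of $Z$ matches the thin transition of $Z\theta$ with at least one step. By Lemma 20, that step is thin, so $Z$ remains live.

**Lemma 21** (Matching). *Let $\mathcal R$ be a weak bisimulation between two graphs, let $s\mathrel{\mathcal R}t$, and let $s$ be coloured.*

(a) *Every thin walk from $s$ to $s'$ is matched by a thin walk of equal weight from $t$ to some $t'$ with $s'\mathrel{\mathcal R}t'$.*

(b) *If $s$ offers a live variable $Z$, then a thin walk of weight $0$ leads from $t$ to a state offering $Z$.*

*With $\mathcal R={\approx}$, the same holds in both directions for the roots of $E\simeq F$, provided some coloured expression $B$ has all transitions of $E\theta$.*

*Proof.* Related states have the same colour, by Lemma 6. For a step in (a), take any matching weak transition and a run of it ending in a related state. Lemma 20 shows that this run is thin and has the required weight.

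For (b), we have $t\Rightarrow\pi$ with all states of $\pi$ offering $Z$. After applying $\theta$, append the thin transition of $Z\theta$. By Lemma 20, the runs to $\pi$ are thin, and the states of $\pi$ have the colour of $t$. So these runs have weight $0$.

For the roots, apply the same arguments to the coloured expressions $B+E\theta\simeq B+F\theta$. The weak transitions used take at least one step, so they are available in these sums. ∎

### B.2 Equation schemes

**Lemma 22.** *For every instance $L_1\sigma=L_2\sigma$ of a scheme of the system, and every $\theta$, the equation $(L_1\sigma)^\theta=(L_2\sigma)^\theta$ is valid in the infinitary semantics.*

*Proof.* Call a prefix *inner* if it comes from $\sigma$. Modify $\sigma$ by giving each of its prefix occurrences a fresh visible action. Also add a distinct fresh variable, called a *tag*, as a summand at each $\partial$-node directly below such a prefix.

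The modified instance is valid. Let $\mathcal R$ be weak bisimilarity between its two graphs. Erasing tags and restoring actions shows that $\mathcal R$ is also a weak bisimulation between the original graphs, witnessing validity of the original instance.

A tagged node of a modified graph is entered only by a visible action. Therefore $\mathcal R$ relates it only to nodes with the same tag. Also, a $\tau$-transition through a prefix that is not inner can be matched without using inner prefixes.

We claim the following.

> (∗) If $s\mathrel{\mathcal R}t$ are coloured and a thin walk leads from $s$ to a bad closed walk, then the same holds for $t$. The converse holds by symmetry.

Let the bad closed walk have weight $w$. Follow the walk to it and traverse it repeatedly. Matching gives states $t_0,t_1,\dots$, reachable from $t$ and joined by thin walks of weight $w$.

*Case 1: the closed walk uses no inner prefix.* Choose the walks between the $t_i$ without inner prefixes. Some $t_i$ repeats, giving a closed walk of positive weight. It contains a simple cycle of positive weight. In a tree with back edges, such a cycle is a downward path followed by one back edge. It crosses at most $k$ prefixes, so its weight lies between $1$ and $k$. It is therefore bad.

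*Case 2: the closed walk uses an inner prefix.* Start it at the tagged node following that prefix. All $t_i$ then have the same tag, belonging to some $\sigma(M)$.

In the graph containing $t$, merge the copies that instantiation makes of each argument of a metavariable occurrence. Call the result $\Delta$. Merged nodes stand for the same expression, so thinness and weights are well defined in $\Delta$. If $M$ has positive arity, $\Delta$ has at most $k$ copies of $\sigma(M)$. If $M$ is nullary, a walk cannot leave a copy once it has entered it.

In either case, two of $t_0,\dots,t_k$ have the same image. Thus $\Delta$ has a closed thin walk of weight $mw$ with $1\le m\le k$. Since $p$ is prime, this walk is bad, and so is one of its simple cycles.

In $\Delta$, every downward path from the root to a bound variable passes its binder. Hence a simple path from the root uses no back edge. Take a shortest path to our cycle and continue around it. This shows that the cycle consists of a downward path from a binder and one back edge to that binder. The walk through the $t_i$ passes a copy of this binder. From that copy, the same downward path gives a bad cycle in the unmerged graph. This proves (∗).

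Call a coloured state *confined* if every state reachable from it by a thin walk offers no live variable and has a thin walk to a bad closed walk. By Lemma 21 and (∗), $\mathcal R$ preserves confinement. States in traps are confined. Conversely, choosing thin transitions uniformly from a confined state reaches a bottom strongly connected component almost surely, and every such component is a trap.

So every $\sharp$-transition is matched by an infinitary weak transition. Hence $\mathcal R$ witnesses infinitary validity of the marked equation. ∎

### B.3 Recursion

Let $G\equiv\mathrm{rec}\,X.E$ and $\theta'=\theta[X\mapsto G\theta]$. Consider thin walks from the root of $E$ under $\theta'$, including the empty walk. We say that $E$ *closes a trap* if:

1. none ends in a state offering a live variable other than $X$;
2. each can be extended to one ending in a state offering $X$;
3. one of those ending in a state offering $X$ has weight not divisible by $p$.

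**Lemma 23.**

(a) *If $E$ closes a trap, then $G^\theta\simeq^\infty\mathrm{rec}\,X.(E^{\theta'}+\sharp)$. Otherwise, $G^\theta\equiv\mathrm{rec}\,X.E^{\theta'}$.*

(b) *If $E\simeq F$ and $E$ closes a trap, then so does $F$.*

(c) *If $X$ is probabilistically guarded in $E$, then $E$ does not close a trap.*

*Proof.* (a) The graphs of $E$ and $G$ have the same $\partial$-nodes and colours. In $G$, the nodes that offered $X$ inherit the transitions of the root. If $X$ is not live, this adds no thin steps or live variables. The traps then agree, and condition 3 fails.

Suppose $X$ is live. The traps of $E$ are precisely the traps of $G$ containing no node that offered $X$. Let $\Sigma$ be the set of endpoints of nonempty thin walks from the root. Conditions 1–3 make $\Sigma$ a further trap of $G$.

Conversely, suppose a trap of $G$ contains a node that offered $X$. The root offers no other live variable, so it has a thin transition. Closedness and strong connectivity imply that the trap is $\Sigma$ and that conditions 1 and 2 hold.

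If condition 3 failed, every closed thin walk using an inherited transition would have weight divisible by $p$, being a concatenation of walks from the root to $X$. Any other closed thin walk in $\Sigma$ can be inserted into a walk from the root to $X$, so its weight would also be divisible by $p$. This contradicts $\Sigma$ being a trap.

It remains to compare marking $\Sigma$ with marking the root. Every state of $\Sigma$ can almost surely reach nodes that offered $X$. All such nodes, and the root, can move into $\Sigma$. So the identity on nodes establishes the stated infinitary congruence.

(b) By condition 3, $X$ is live and some coloured state offers it. After applying $\theta'$, that state has all transitions of $G\theta$, which are those of $E\theta'$. Lemma 21 therefore applies to the roots in both directions. Matching walks from $E$ to $F$ gives condition 3, and matching from $F$ to $E$ gives condition 1. For condition 2, match a walk of $F$ in $E$, extend it there, and match the extension back. Replacing $G\theta$ by the congruent $(\mathrm{rec}\,X.F)\theta$ does not affect these conditions.

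(c) Under condition 2, choosing thin transitions uniformly reaches a state offering $X$ almost surely. ∎

### B.4 Proof of Theorem 19

We use the soundness of the rule R2 of Fischer and van Glabbeek [8, Appendix A]:

> If $X$ is probabilistically guarded in $E$ and $F\simeq^\infty E\{F/X\}$, then $F\simeq^\infty\mathrm{rec}\,X.E$.

We show by induction on derivations that, for every derivable $T_1=T_2$ and every $\theta$, the equation $T_1^\theta=T_2^\theta$ is infinitarily valid.

Axioms are covered by Lemma 22, and substitution by (4) and Lemma 6. The rules of equivalence are immediate. So are the congruence rules other than recursion, since marking commutes with those operators.

For recursion, the premise $E=F$ is finitarily valid. The two substitutions $\theta'$ arising from $E$ and $F$ are therefore congruent and give the same markings. By Lemma 23(b), both expressions close a trap or neither does. Now apply Lemma 23(a), the induction hypothesis and Lemma 6.

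Finally, suppose U derives $F=G$, with $G\equiv\mathrm{rec}\,X.E$, from $F=E\{F/X\}$. By soundness $F\theta\simeq G\theta$, so we may use $\theta'=\theta[X\mapsto G\theta]$ in (4). The induction hypothesis gives
$$F^\theta\simeq^\infty E^{\theta'}\{F^\theta/X\}.$$
By Lemma 18, $X$ is probabilistically guarded in $E$, and hence in $E^{\theta'}$. The cited result and Lemma 23(a,c) yield
$$F^\theta\simeq^\infty\mathrm{rec}\,X.E^{\theta'}\equiv G^\theta.$$
This completes the induction.

In the graph of $C_n$, all $\tau$-transitions are thin. The coloured $\partial$-nodes are strongly connected and closed under thin steps. Every closed thin walk has weight divisible by $n$, and weight $n$ occurs. Thus $C_1$ has a trap and $C_p$ has none. Only $C_1^\theta$ can reach $\sharp$, so $C_1^\theta\not\simeq^\infty C_p^\theta$. Therefore $C_1=C_p$ is not derivable. ∎
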